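\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{redrule}{Reduction rule}
\newenvironment{innerproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\FDel}{\textsc{$\F$-Deletion}}

\title{A Short Proof of Polynomial Kernels for Hitting\\ Forbidden Minors with a Treedepth Modulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

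\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a fixed finite set of connected graphs. In \FDel{} one must delete at most $k$ vertices of a graph so that no member of $\F$ remains as a minor. Jansen and Pieterse proved that this problem has a polynomial kernel when parameterized by the size of a modulator to constant treedepth. Their proof rests on a long analysis of boundaried labeled minors.

We give a short proof of the full theorem. We regard minor models as subgraphs of bounded degree, so that their fragments outside the modulator have constant size. A single exchange lemma for such fragments is then used twice. Together with the sunflower lemma, it shows that a constant number of fragments explains why a component cannot be solved in isolation. Applied to the whole graph, it shows that the one reduction rule is safe. The kernel is explicit, and the proof also applies to topological minors and immersions.
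\end{abstract}

\section{Introduction}

When may an algorithm solve one part of a hard instance in isolation and then forget about it? Many results on kernelization come down to this question. A \emph{polynomial kernel} for a parameterized problem is a polynomial-time algorithm that replaces each instance by an equivalent one whose size is polynomial in the parameter. If the parameter counts the vertices that must be removed to leave a simple graph, the natural parts to forget are the components of that simple graph. For \textsc{Vertex Cover}, this line of work goes back to Jansen and Bodlaender~\cite{JB}, who obtained a polynomial kernel parameterized by the deletion distance to a forest.

\paragraph*{Problem statement}
Distance to treewidth two is already too weak a parameter for \textsc{Vertex Cover} to have a polynomial kernel, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{CLPPS}. Distance to constant \emph{treedepth}~($\td$) behaves better. We consider the following problem, for a fixed finite set $\F$ of connected graphs and a fixed integer $\eta\ge1$.

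\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\FDel{} parameterized by a treedepth-$\eta$ modulator \hfill \textbf{Parameter:} $|X|$\\[1mm]
\textbf{Input:} A graph $G$, an integer $k$, and a set $X\subseteq V(G)$ with $\td(G-X)\le\eta$.\\[1mm]
\textbf{Question:} Can at most $k$ vertices be deleted from $G$ so that no minor in $\F$ remains?
\end{minipage}}
\medskip

Polynomial kernels were found for $\eta=1$ by Fomin, Jansen, and Pilipczuk~\cite{FJP}, for inputs of bounded expansion by Gajarsk\'y et al.~\cite{Gaj}, and for \textsc{Vertex Cover} by Bougeret and Sau~\cite{BS}. Jansen and Pieterse~\cite{JP} settled the general case. The hard step of their proof is a bound on what are now called \emph{minimal blocking sets} (cf.~\cite{GGH,HKP}). It takes two appendices, which develop a calculus for extending, splitting, and merging boundaried labeled minors, followed by an induction whose bounds involve seven parameters. Bougeret, Brandwein, and Sau~\cite{BBS} adapted this machinery to the more general setting of bounded elimination distance to $\F$-minor-free graphs. We know of no other proof that covers all $\F$ and $\eta$.

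\paragraph*{Our results}
We give a short proof of the theorem of Jansen and Pieterse.

\begin{theorem}[\cite{JP}]\label{thm:main}
Let $\F$ be a finite set of connected graphs and let $\eta\ge1$. Then \FDel{} parameterized by a treedepth-$\eta$ modulator admits a polynomial kernel.
\end{theorem}

Like the original, our kernel is deterministic, its constants are computable, and $\F$ need not contain a planar graph. We use two outside results: the sunflower lemma and, for the running time only, optimization on graphs of bounded treewidth. The proof needs so little about minors that it also gives the following variants, which we have not seen stated before.

\begin{corollary}\label{cor:variants}
Theorem~\ref{thm:main} remains true if the members of $\F$ are forbidden as topological minors, or as immersions, rather than as minors.
\end{corollary}

\paragraph*{Techniques}
The outer structure of the proof is that of~\cite{JP}. We delete components of $G-X$ until polynomially many remain, move one vertex of each into the modulator, and repeat; this recursion comes from~\cite{BS,Gaj}. We also take from~\cite{JP} the idea of bounding blocking sets of fragments, and the argument that a fragment which survives in many components is harmless. What we replace is the proof of the bound. There are two ingredients.

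First, a minor model can be trimmed to a subgraph of bounded degree, a standard fact that was used for $\eta=1$ in~\cite{FJP}. Connected graphs of bounded degree and bounded treedepth have bounded size. So a \emph{fragment} of a model can be an actual subgraph of constant size, attached to a few \emph{terminals}, and fragments can be compared by isomorphism \emph{type}. No contractions have to be tracked.

Second, the argument that removes components of $G-X$ can also be run \emph{inside} a component. Say that a set $\Q$ of types \emph{blocks} a vertex set $W$ if every optimal solution of $G[W]$ leaves a fragment with a type in $\Q$. Say that $\Q$ is \emph{$w$-narrow} on $W$ if connected subsets of $W$ without such fragments are adjacent to at most $w$ of its terminals. (Section~\ref{sec:prelims} has the formal definitions.) The following is our counterpart of~\cite[Lemma~3]{JP}, with narrowness in place of the saturation hypothesis used there.

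\begin{lemma}[Main lemma]\label{lem:main}
For fixed $\F$ there is a computable function $b$ with the following property. Let $W$ be a vertex set of a graph $G$ with $\td(G[W])\le d$, and let $\Q$ be a set of types that is $w$-narrow on $W$. If $\Q$ blocks $W$, then some subset of $\Q$ of size at most $b(d,w)$ blocks $W$.
\end{lemma}

To prove it, we shrink $W$ as far as possible and show that what remains has constant size. Otherwise the elimination tree of $W$ has a node with many children. By induction each child subtree has a small blocking set, and many of these sets form a sunflower. A single solution must then leave a different type in almost every petal, which narrowness forbids.

\paragraph*{Organization}
Section~\ref{sec:prelims} introduces fragments and their types. Section~\ref{sec:main} proves the exchange lemma and Lemma~\ref{lem:main}. Section~\ref{sec:kernel} presents the kernel and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:variants}.

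\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. The problem is trivial for $\F=\emptyset$, so we assume $\F\neq\emptyset$. We fix an integer $h\ge2$ such that every member of $\F$ has at most $h$ vertices.

We identify a vertex set of the ambient graph $G$ with the subgraph it induces. The empty graph has treedepth $0$, the treedepth of a disconnected graph is the maximum over its components, and $\td(W)=1+\min_{r\in W}\td(W\setminus\{r\})$ for connected $W\ne\emptyset$. Treedepth does not increase when passing to subgraphs. An \emph{elimination tree} of a connected set $W$ has a minimizing vertex $r$ as its root, and elimination trees of the components of $W\setminus\{r\}$ as the subtrees below $r$. It has $\td(W)$ levels. If $S$ is the path from the root to a node $v$, then the subtrees rooted at the children of $v$ are components of $W\setminus S$.

A \emph{solution} of $W\subseteq V(G)$ is a set $Y\subseteq W$ such that $W\setminus Y$ has no minor in $\F$. It is \emph{optimal} if it has the minimum size, which we denote by $\opt(W)$. Solutions restrict to subsets, so
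\begin{equation}\label{eq:super}
\opt(W)\ \ge\ \opt(Z)+\opt(W\setminus Z)\qquad\text{for all } Z\subseteq W.
\end{equation}

We use the following two results.
\begin{itemize}
\item \emph{Sunflower lemma}~\cite{ER}. Among more than $s!\,p^s$ distinct sets of size $s$ there are $p+1$ whose pairwise intersections are all equal. The same conclusion holds for any list of more than $(\beta+1)!\,p^{\beta+1}$ sets of size at most $\beta$, with repetitions allowed: pad each set to size $\beta+1$ with new elements of its own.
\item \emph{Optimization on bounded treewidth}~\cite{ALS}. For a fixed monadic second-order formula $\varphi(Y)$, the minimum size of a vertex set $Y$ satisfying $\varphi$ can be computed in polynomial time on vertex-labeled graphs of bounded treewidth.
\end{itemize}

\begin{lemma}\label{lem:tree}
Let $U$ be a connected vertex set, and let $e_1,\dots,e_q$ be $q\ge1$ edges that each have exactly one end in $U$. Then $U$ contains a tree through these ends, each vertex of which is incident with at most $q$ edges among the tree edges and $e_1,\dots,e_q$.
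\end{lemma}
\begin{proof}
Take a minimal tree through the ends, and let $v$ be one of its vertices. By minimality, the branch behind each tree edge at $v$ contains the end of some $e_i$; charge the tree edge to that $e_i$. Charge each $e_i$ incident with $v$ to itself. No $e_i$ is charged twice.
\end{proof}

An \emph{obstruction} is a connected graph of maximum degree at most $h$ that has a minor in $\F$.

\begin{lemma}\label{lem:obs}
A graph has a minor in $\F$ if and only if it contains an obstruction as a subgraph. Every subdivision of $K_h$ contains an obstruction.
\end{lemma}
\begin{proof}
Consider a minor model of some $H\in\F$. If $H=K_1$, a single vertex is an obstruction. Otherwise, choose one edge of the model for each edge of $H$, and apply Lemma~\ref{lem:tree} to each branch set and the chosen edges leaving it. As $H$ is connected, the trees and the chosen edges form an obstruction. The converse is immediate. A subdivision of $K_h$ has every member of $\F$ as a minor.
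\end{proof}

Since obstructions are connected, solutions of the components of a set $W$ combine into a solution of $W$, and $\opt$ is additive over components.

\begin{definition}[fragment, type]
A \emph{fragment} is a connected subgraph $P$ of $G$ of maximum degree at most $h$, together with a possibly empty set of \emph{terminals}. The terminals must be pairwise nonadjacent in $P$. The other vertices form the \emph{interior}, which must be nonempty and induce a connected subgraph of $P$. Two fragments have the same \emph{type} if they have the same terminals and there is an isomorphism between them that fixes each terminal. A type \emph{occurs in} $U\subseteq V(G)$ if some fragment of that type has its interior in $U$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\td(U)\le d$. A fragment with interior in $U$ has at most $h^d$ interior vertices. For any set $T$ of at most $t$ vertices, the number of types that occur in $U$ and have all their terminals in $T$ is at most
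\[
N(d,t):=(h^d+t+1)^{h^{d+1}}.
\]
\end{lemma}
\begin{proof}
In the fragment, the interior induces a connected graph of maximum degree at most $h$. Its elimination tree has at most $d$ levels and at most $h$ children per node, hence at most $h^d$ nodes. Number the interior vertices and list the neighbors of each in the fragment. This gives a table with $h^d$ rows and $h$ columns that determines the type. Each entry is a number up to $h^d$, a vertex of $T$, or a blank.
\end{proof}

\begin{definition}[breaking, blocking, narrowness]
Let $\Q$ be a set of types, and let $T(\Q)$ be the set of all terminals of types in $\Q$. A vertex set is \emph{$\Q$-free} if no type in $\Q$ occurs in it. For $W\subseteq V(G)$ we say that:
\begin{itemize}
\item a solution $Y$ of $W$ \emph{breaks} $\Q$ if $W\setminus Y$ is $\Q$-free;
\item $\Q$ \emph{blocks} $W$ if no optimal solution of $W$ breaks $\Q$;
\item $\Q$ is \emph{$w$-narrow on} $W$ if $T(\Q)\cap W=\emptyset$ and every connected $\Q$-free subset of $W$ has at most $w$ neighbors in $T(\Q)$.
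\end{itemize}
\end{definition}

The empty set of types is $w$-narrow for every $w\ge 0$, and narrowness on $W$ passes to subsets of~$W$.

\section{Proof of the main lemma}\label{sec:main}

We begin with the exchange lemma, which describes when a solution extends to one more component at no extra cost. Its proof adapts the replacement argument of~\cite[Section~4]{JP} to our fragments.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $S\subseteq W\subseteq V(G)$, let $D$ be a component of $W\setminus S$, and call the remaining components of $W\setminus S$ the \emph{other components}. Let $\Q$ be a set of types with $T(\Q)\cap W=\emptyset$, and let $Y$ be an optimal solution of $W\setminus D$ that breaks $\Q$. Call a type \emph{rare} if
\begin{itemize}
\item its terminals lie in $T(\Q)\cup(S\setminus Y)$, at least one of them in $S$, and
\item it occurs in $D'\setminus Y$ for fewer than $h|S|$ other components $D'$.
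\end{itemize}
Let $\R$ be the set of rare types. Then the following hold.
\begin{enumerate}
\item[(a)] If $\Q\cup\R$ does not block $D$, then $W$ has a solution of size $\opt(W\setminus D)+\opt(D)$ that breaks $\Q$.
\item[(b)] Let $\B\subseteq\Q\cup\R$. For all but at most $(h|\B|+1)|S|$ other components $D'$, the set $Y\cap D'$ is an optimal solution of $D'$ that breaks $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y'$ be an optimal solution of $D$ that breaks $\Q\cup\R$. Call a fragment \emph{bad} if its type is in $\Q$, or if it is an obstruction without terminals. By Lemma~\ref{lem:obs}, it suffices to show that no bad fragment has its interior in $W\setminus(Y\cup Y')$. Suppose that there is one, and choose such a fragment $P$, with interior $I$, so that $|I\cap D|$ is minimum.

By the choice of $Y$ and $Y'$, the set $I$ meets $D$ but is not contained in $D$. As $P[I]$ is connected, every component of $P[I\setminus S]$ is joined to $I\cap S$ by an edge of $P$. The degree bound allows at most $h|S|$ such components. Hence $I$ meets at most $h|S|$ components of $W\setminus S$, one of which is $D$.

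Let $K$ be a component of $P[I\setminus S]$ inside $D$. The edges of $P$ with an end in $K$ form a fragment $P_K$ with interior $K$. Its terminals lie in $T(\Q)\cup(S\setminus Y)$, at least one of them in $S$. Its type occurs in $D\setminus Y'$ and is therefore not rare. So this type occurs in $D'\setminus Y$ for at least $h|S|$ other components $D'$, and one of these is disjoint from $I$. Replace $P_K$ in $P$ by a fragment of the same type with interior in that set $D'\setminus Y$. The result has the same type as $P$, so it is bad. Its interior lies in $W\setminus(Y\cup Y')$ and has fewer vertices in $D$, a contradiction.

(b) The set $S$ together with optimal solutions of the other components is a solution of $W\setminus D$. Summing over the other components, we get
\[
\sum_{D'}|Y\cap D'|\ \le\ |Y|\ \le\ |S|+\sum_{D'}\opt(D').
\]
Each $Y\cap D'$ is a solution of $D'$, so at most $|S|$ of them are not optimal. A type in $\Q$ occurs in none of the sets $D'\setminus Y$, and a rare type occurs in fewer than $h|S|$ of them.
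\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $d$ and, for fixed $d$, on $|W|$. The empty set is never blocked, so we can take $b(0,w):=0$. For $d\ge1$ define
\begin{align*}
\beta&:=b(d-1,w+d), & p&:=(h\beta+1)d+N(d,d+dw)+1,\\
m&:=2^{d+1}(\beta+1)!\,p^{\beta+1}, & b(d,w)&:=2^{(m+1)^d}.
\end{align*}

Call $Z\subseteq W$ \emph{tight} if equality holds in~\eqref{eq:super}. Every optimal solution of $W$ restricts to an optimal solution of a tight set $Z$, so any set of types that blocks $Z$ also blocks $W$. If $\Q$ blocks a tight proper subset of $W$, we are therefore done by induction. So assume that
\begin{equation}\label{eq:critical}
\text{$\Q$ blocks no tight proper subset of $W$.}
\end{equation}
Then $W$ is connected. Otherwise its components are tight proper subsets, each has an optimal solution that breaks $\Q$, and the union of these is an optimal solution of $W$ that breaks $\Q$. Fix an elimination tree of $W$, with root $r$.

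\begin{claim}\label{claim:few}
If $r\in S\subseteq W$ and $|S|\le d$, then $W\setminus S$ has at most $m$ components.
\end{claim}
\begin{innerproof}
We first assign a small blocking set to each component $D$ of $W\setminus S$. Put $\Q_D:=\Q$ if $W\setminus D$ is tight, and $\Q_D:=\emptyset$ otherwise. In both cases:
\begin{itemize}
\item Some optimal solution $Y_D$ of $W\setminus D$ breaks $\Q_D$. In the first case this is~\eqref{eq:critical}, and in the second it is trivial.
\item No solution of $W$ of size $\opt(W\setminus D)+\opt(D)$ breaks $\Q_D$. In the first case this size equals $\opt(W)$ and $\Q$ blocks $W$. In the second it is less than $\opt(W)$.
\end{itemize}
Apply Lemma~\ref{lem:exchange} to $D$, $\Q_D$, and $Y_D$, and let $\R_D$ be the set of rare types. By part~(a), the set $\Q_D\cup\R_D$ blocks $D$. It is $(w+d)$-narrow on $D$, because $\Q_D$ is $w$-narrow and all additional terminals lie in $S$. Also $\td(D)\le d-1$, since $r\in S$. By induction, some $\B_D\subseteq\Q_D\cup\R_D$ of size at most $\beta$ blocks $D$.

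Suppose that there are more than $m$ components. The pair $(\Q_D,S\setminus Y_D)$ takes at most $2^{d+1}$ values. By the pigeonhole principle and the sunflower lemma, there are components $D_0,\dots,D_p$ with a common pair $(\Q',S')$ whose sets $\B_j:=\B_{D_j}$ all have the same pairwise intersection. In particular, the sets $\B_1\setminus\B_0,\dots,\B_p\setminus\B_0$ are pairwise disjoint.

Consider the single solution $Y:=Y_{D_0}$. By Lemma~\ref{lem:exchange}(b), for at least $p-(h\beta+1)d$ indices $j\ge1$ the set $Y\cap D_j$ is an optimal solution of $D_j$ that breaks $\B_0$. Since $\B_j$ blocks $D_j$, for each such $j$ some type $\tau_j\in\B_j\setminus\B_0$ occurs in $D_j\setminus Y$. These types are distinct, and there are more than $N(d,d+dw)$ of them.

We show that they have too few terminals for this. The set $U:=W\setminus(D_0\cup Y)$ is $\Q'$-free. Hence $\tau_j\notin\Q'$, and so $\tau_j\in\R_{D_j}$. Thus the terminals of $\tau_j$ lie in $T(\Q')\cup S'$, at least one of them in $S'$. As $S'\subseteq U$, a fragment of type $\tau_j$ with interior in $D_j\setminus Y$ has its interior in a component of $U$ that meets $S'$. There are at most $d$ such components of $U$, and by narrowness each has at most $w$ neighbors in $T(\Q')$. These neighbors and $S'$ form a set of at most $d+dw$ vertices that contains the terminals of every $\tau_j$. This contradicts Lemma~\ref{lem:count}.
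\end{innerproof}

Applying Claim~\ref{claim:few} to the paths from the root shows that each node of the elimination tree has at most $m$ children. Hence $|W|\le(m+1)^d$, and $W$ has at most $b(d,w)$ optimal solutions. For each optimal solution $Y$, choose one type in $\Q$ that occurs in $W\setminus Y$. The chosen types block~$W$.
\end{proof}

\section{Kernelization for \FDel}\label{sec:kernel}

As in~\cite{JP}, the kernel comes from a procedure that bounds the number of components of $G-X$. We write $\opt(G)$ for $\opt(V(G))$.

\begin{lemma}\label{lem:reduce}
Fix $\F$ and $\eta$. Given $G$ and $X$ with $\td(G-X)\le\eta$, one can in polynomial time delete components of $G-X$ so that at most $(|X|+2)^{\Oh(1)}$ remain, and compute the amount $\Delta$ by which $\opt(G)$ has decreased. The exponent depends only on $\F$ and $\eta$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
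Repeat the following step $\eta$ times. Apply Lemma~\ref{lem:reduce}, subtract $\Delta$ from $k$, and add to $X$ the root of an elimination tree of each remaining component of $G-X$. For constant $\eta$, the recursive definition of treedepth finds these roots in polynomial time. Each step preserves the answer, increases $|X|$ at most polynomially, and lowers $\td(G-X)$ unless it is already zero. At the end $V(G)=X$, so the size of $G$ is polynomial in the original parameter. If $k<0$, output a fixed no-instance. Otherwise output $(G,X,\min\{k,|V(G)|\})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $\gamma:=b(\eta,h)$ and $c:=(h\gamma+1)|X|$. Let $\A$ be the set of types that occur in $V(G)\setminus X$ and have all their terminals in $X$. By Lemma~\ref{lem:count}, $|\A|\le N(\eta,|X|)$. Starting from $\Delta=0$, we apply the following rule exhaustively, one component at a time.

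\begin{redrule}
Let $D$ be a component of $G-X$. Suppose that every set $\B\subseteq\A$ of size at most $\gamma$ that blocks $D$ also blocks more than $c$ other components of $G-X$. Then delete $D$ and add $\opt(D)$ to $\Delta$.
\end{redrule}

When the rule no longer applies, each component is blocked by a set of at most $\gamma$ types in $\A$ that blocks at most $c+1$ components in total. So at most $(c+1)(|\A|+1)^{\gamma}$ components remain, which is polynomial in $|X|$.

\begin{claim}
If the rule applies to $D$, then $\opt(G)=\opt(G-D)+\opt(D)$.
\end{claim}
\begin{innerproof}
Let $Y$ be an optimal solution of $G-D$. Apply Lemma~\ref{lem:exchange} with $W=V(G)$, $S=X$, and $\Q=\emptyset$, and let $\R$ be the set of rare types. By part~(a) and~\eqref{eq:super}, it suffices to show that $\R$ does not block $D$.

We first check that $\R$ is $h$-narrow on $D$. Note that $T(\R)\subseteq X\setminus Y$. Suppose that a connected set $U\subseteq D$ has $h$ distinct neighbors in $X\setminus Y$. Choose an edge from each of them to $U$. Lemma~\ref{lem:tree} gives a fragment with interior in $U$ and these $h$ vertices as its terminals. If its type were not rare, it would occur in $D'\setminus Y$ for at least $h|X|\ge h^2$ other components $D'$. We could then join each pair of terminals by a path through a different one of these sets. This would give a subdivision of $K_h$ in $G-D-Y$, contrary to Lemma~\ref{lem:obs}. So the type is rare and $U$ is not $\R$-free, as required.

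Now suppose that $\R$ blocks $D$. By Lemma~\ref{lem:main}, so does some $\B\subseteq\R$ of size at most $\gamma$. Dropping the types that do not occur in $D$, we may assume $\B\subseteq\A$. By Lemma~\ref{lem:exchange}(b), the set $\B$ blocks at most $c$ other components. This contradicts the condition of the rule.
\end{innerproof}

It remains to bound the running time. A fragment with interior outside $X$ has at most $h^\eta$ interior vertices and at most $h^{\eta+1}$ terminals. So $\A$ and its subsets of size at most $\gamma$ can be listed by brute force in polynomial time.

To decide whether $\B$ blocks $D$, compare $\opt(D)$ with the minimum size of a solution of $D$ that breaks $\B$. Both numbers can be computed in the graph $G[D\cup T(\B)]$, with each terminal given its own label. This graph has treewidth at most $\eta+\gamma h^{\eta+1}$. A set $Y\subseteq D$ is a solution if and only if $D\setminus Y$ contains none of the finitely many obstructions on at most $h^\eta$ vertices. It breaks $\B$ if and only if $D\setminus Y$ contains the interior of no fragment with one of the at most $\gamma$ types in $\B$. Both conditions are expressed by formulas of constant length, so the algorithm of~\cite{ALS} applies.
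\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
The proof of Theorem~\ref{thm:main} uses minors only through Lemma~\ref{lem:obs} and the ability to list the obstructions of a given size. Choose $h$ to be also at least $2|E(H)|$ for all $H\in\F$. Define an obstruction as a connected graph of maximum degree at most $h$ that contains a member of $\F$ in the new sense. Obstructions of a given size can be listed by brute force. A subdivision or immersion of $H\in\F$ consists of the branch vertices and one path for each edge of $H$. Their union is connected and has maximum degree at most $2|E(H)|$, so it is an obstruction. Finally, a subdivision of $K_h$ contains every member of $\F$ as a topological minor, and hence as an immersion. So Lemma~\ref{lem:obs} holds in both settings.
\end{proof}

\section{Conclusion}

Two facts about \FDel{} account for its polynomial kernel: the obstructions can be taken to be connected and of bounded degree, and every subdivision of a large clique contains one. The second fact is used only once, to establish narrowness. It cannot simply be dropped, since for some fixed connected graphs $H$, hitting all subgraphs isomorphic to $H$ has no polynomial kernel parameterized by a modulator to constant treedepth, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{BJS}.

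We have not tried to optimize the degree of the polynomial. For fixed $\F$, our bound on it is a tower of exponentials of height $\Oh(\eta)$, while the lower bound of~\cite[Theorem~2]{JP} is single-exponential in $\eta$. Our argument also relies on fragments having constant size, so it does not cover the elimination-distance setting of~\cite{BBS}. It would be interesting to know whether that generalization has a similarly short proof.

\end{document}
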